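\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nx}{\|\xi\|}

\title{A spectral upper bound theorem for triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellingham, Lu and Wang conjectured, and Liu and O proved, that the large planar $3$-uniform hypergraph of maximum spectral radius has shadow $K_2+P_{n-2}$. This hypergraph is the boundary of the cyclic $3$-polytope. We extend the problem to every dimension. Among the triangulations of $S^{d-1}$ with $n$ vertices, viewed as $d$-uniform hypergraphs, the cyclic polytope has maximum spectral radius when $d$ is even, and also when $d=5$ and $n$ is large. For every odd $d\ge5$ it is optimal up to a factor $1+O(n^{-2+3/d})$. We also determine, for all $k$ and $d$, the maximum spectral radius of a $k$-uniform hypergraph embedded in $S^{d-1}$, exactly for even $d$ and asymptotically for odd $d$.
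\end{abstract}

\section{Introduction}

Boots and Royle \cite{BR} and Cao and Vince \cite{CV} predicted that $K_2+P_{n-2}$ has the largest spectral radius of all planar graphs of order $n\ge9$. Tait and Tobin \cite{TT} proved this for large $n$, and Liu, Ning and Wang \cite{LNW} for all $n\ge 9$. Zhai, Fang and Lin \cite{ZFL} studied other surfaces. Ellingham, Lu and Wang \cite{ELW} moved the question to hypergraphs. They solved the outerplanar $3$-uniform problem for large $n$ and conjectured that the faces of $K_2+P_{n-2}$ solve the planar one. Liu and O \cite{LO} confirmed this conjecture, and also treated $k$-angulations and shadows with an excluded minor \cite{LO,LO2}. All of these results concern structures with linearly many edges.

The triangulation $K_2+P_{n-2}$ is the boundary of the cyclic $3$-polytope. By the Upper Bound Theorem of McMullen \cite{McM} and Stanley \cite{St75}, cyclic polytopes have the most faces among triangulated spheres of any dimension. In this paper we show that the planar results are the first case of a spectral form of that theorem.

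For a $k$-uniform hypergraph $H$ and a vector $x\ge0$, write $x^e=\prod_{v\in e}x_v$ and $P_H(x)=\sum_{e\in E(H)}x^e$. The \emph{spectral radius} of the adjacency tensor of $H$ \cite{CD} is
\[
\lambda(H)=\max_{x\ge0,\ x\ne0}\ \frac{kP_H(x)}{\sum_vx_v^k}.
\]
A maximizer is a \emph{Perron vector}, and satisfies $\lambda(H)x_v^{k-1}=\sum_{e\ni v}x^{e-v}$. The spectral radius is at most the maximum degree. For connected $H$, equality holds exactly when $H$ is regular.

We identify a pure simplicial complex with the hypergraph of its facets. Let $C(n,d)$ be the boundary complex of the cyclic $d$-polytope with $n$ vertices, and let $U(n,d)$ be its number of facets. The facets of $C(n,2m)$ are the unions of $m$ disjoint pairs $\{i,i+1\}$ in $\Z_n$, and its vertex links are copies of $C(n-1,2m-1)$. Every facet of $C(n,2m+1)$ contains one of the \emph{ends} $1,n$. The link of an end is $C(n-1,2m)$, with the other vertices in their natural cyclic order.

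\begin{theorem}\label{thm:main}
Fix $d\ge4$, and let $\Delta$ be a triangulation of $S^{d-1}$ with $n$ vertices.
\begin{itemize}
\item[(a)] If $d$ is even, then $\lambda(\Delta)\le\lambda(C(n,d))$, with equality exactly when every $d/2$ vertices form a face.
\item[(b)] If $d$ is odd, then $\lambda(\Delta)\le\bigl(1+O(n^{-2+3/d})\bigr)\lambda(C(n,d))$.
\item[(c)] If $d=5$ and $n$ is large enough, then $\lambda(\Delta)\le\lambda(C(n,5))$.
\end{itemize}
\end{theorem}

Part (a) is a quick consequence of the Upper Bound Theorem. The substance is in odd $d$, where the Perron vector of $C(n,d)$ has entries of unboundedly many different orders of magnitude. Together with \cite{LO}, Theorem \ref{thm:main} gives the exact maximum for all $d\le6$ and large $n$. We do not claim uniqueness in (c).

Say that a hypergraph \emph{embeds in $S^{d-1}$} if its edges are faces of a triangulation of $S^{d-1}$, which may have further vertices. By \cite{AP}, this covers all piecewise linear embeddings in $\mathbb R^{d-1}$. For $d=3$ it covers planar graphs and the planar hypergraphs of \cite{ELW}. Let $C_k(n,d)$ consist of the $k$-element faces of $C(n,d)$. It is complete when $k\le d/2$.

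\begin{theorem}\label{thm:emb}
Fix $2\le k\le d$, and let $H$ be an $n$-vertex $k$-uniform hypergraph that embeds in $S^{d-1}$, where $n>d$. If $d$ is even, then $\lambda(H)\le\lambda(C_k(n,d))$. If $d=2m+1$ and $k>m$, then $\lambda(H)\le(1+o(1))\lambda(C_k(n,d))$, and
\[
\lambda(C_k(n,d))\sim2D_k\Bigl(\frac n{2k-2}\Bigr)^{1/k},\quad\text{where}\quad D_k=\left[\binom m{k-m-1}+\binom{m-1}{k-m-2}\right]\frac{n^{m-1}}{(m-1)!}.
\]
\end{theorem}

For $d=3$ this gives the planar values $\sqrt{2n}$ and $\sqrt[3]{16n}$. For odd $d\ge7$ we have not been able to remove the error term in Theorem \ref{thm:main}(b), and we leave this as a conjecture.

\begin{conjecture}
For every odd $d\ge 7$ and large enough $n$, the complex $C(n,d)$ has maximum spectral radius among the $n$-vertex triangulations of $S^{d-1}$.
\end{conjecture}

As in \cite{TT,LO}, we first locate two dominant vertices. In the plane one then repairs the remaining defects by local changes, which are not available for general spheres. We instead compare vertex-weighted facet counts, using face rings and a concavity argument. For $d=5$ we recover the extremal sphere two vertices at a time.

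\section{Proof of Theorem \ref{thm:emb}}

A \emph{sphere of rank $d$} will mean an $\mathbb F_2$-homology sphere whose facets have $d$ vertices. Links in spheres are spheres. Let $\varphi_j(K)$ be the number of $j$-element faces of a complex $K$. Let $\deg(G)$ be the number of facets, or hyperedges, containing $G$. Implied constants depend only on $d$ unless stated otherwise.

We work over a sufficiently large field $\Bbbk\supseteq\mathbb Q$ and use the following facts from \cite{St96}. A sphere is Cohen--Macaulay, and remains so, with the same dimension, when a vertex is deleted. If it has rank $d$ and at most $n$ vertices, then $h_i=h_{d-i}$ and $h_i\le\binom{n-d+i-1}i$. For $C(n,d)$ equality holds when $i\le d/2$. If all faces of $K$ have at most $j$ vertices, then the quotient of $\Bbbk[K]$ by $j$ generic linear forms is spanned by face monomials and has dimension at least $\varphi_j(K)$. When $K$ is Cohen--Macaulay of dimension $j-1$, this quotient has Hilbert function $h(K)$.

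We also use the hard Lefschetz theorem for spheres \cite{Ad,PP,KX}. If $\Sigma$ has rank $d$ and $\vartheta_1,\dots,\vartheta_d,\ell$ are generic linear forms, then multiplication by $\ell^{d-2i}$ is a bijection from degree $i$ to degree $d-i$ of $\Bbbk[\Sigma]/(\vartheta_1,\dots,\vartheta_d)$, for all $i\le d/2$. Its use for bounding subcomplexes, as in the next lemma, is due to Kalai \cite{Ka}; see also \cite{Ad}.

\begin{lemma}\label{lem:count}
Let $K$ be a subcomplex of a sphere of rank $d$, and let $K$ have at most $n$ vertices, where $n>d$.
\begin{itemize}
\item[(a)] $\varphi_j(K)\le\varphi_j(C(n,d))=O(n^{\lfloor d/2\rfloor})$.
\item[(b)] If $d=2m+1$, then $\varphi_j(K)\le\bigl[\binom{m+1}{j-m}+\binom m{j-m-1}\bigr]\varphi_m(K)+O(n^{m-1})$. For $K=C(n,d)$ this is an equality.
\item[(c)] Let $d=2m+1\ge3$. For every vertex set $A$, only $O(|A|n^{m-1})$ faces have two or more vertices in $A$. Consequently, if $z\ge0$ and $z_{(2)}(F)$ is the second largest value of $z$ on $F$, then $\sum_{F}z_{(2)}(F)=O(n^{m-1}\sum_vz_v)$.
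\end{itemize}
\end{lemma}

\begin{proof}
Let $B=\Bbbk[K]/(\vartheta_1,\dots,\vartheta_d)$ and $b_i=\dim B_i$. Surjectivity passes to quotients, so $b_{d-i}\le b_i\le\binom{n-d+i-1}i$ for $i\le d/2$. Let $K'$ consist of the faces of size at most $j$. The ring $\Bbbk[K']/(\vartheta_1,\dots,\vartheta_j)$ vanishes above degree $j$. It is spanned by lifts of a basis of $B$, multiplied by monomials in $\vartheta_{j+1},\dots,\vartheta_d$. Hence $\varphi_j(K)\le\sum_i\binom{d-i}{j-i}b_i$. For $C(n,d)$ this is the usual identity between face numbers and $h$-numbers. Part (a) follows. So does (b), because $b_{m+1}\le b_m\le\varphi_m(K)+O(n^{m-1})$ and the other $b_i$ are $O(n^{m-1})$.

For (c), consider the complex generated by the $(m+1)$-element faces with two or more vertices in $A$. All its $m$-element faces meet $A$. By (b), it has $O(|A|n^{m-1})$ faces of size $m+1$. Applying (b) to $\lk(uv)$ and summing over the pairs $uv\subseteq A$ gives the same bound for faces of all sizes. For the last assertion, take $A=\{v:z_v>t\}$ and integrate over $t$.
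\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:emb} and \ref{thm:main}(a)]
Let $d$ be even. Lemma \ref{lem:count}(a), applied to links, bounds every degree of $H$ by the degree of the regular hypergraph $C_k(n,d)$. For a sphere $\Delta$ on $n$ vertices, all degrees attain this bound exactly when $\Delta$ has $U(n,d)$ facets. This happens exactly when all $d/2$-sets are faces.

Now let $d=2m+1$, and let $K$ be the complex generated by $H$. Take a Perron vector with $x_1\ge x_2\ge\cdots$ and $\sum x_v^k=1$. Fix $t\ge3$ and put $A=\{1,\dots,t\}$. By H\"older's inequality, $\sum x_v^{k-1}\le n^{1/k}$. Lemma \ref{lem:count}(c), with $z=x^{k-1}$, shows that the edges avoiding $A$ contribute $O(t^{-1/k}n^{m-1+1/k})$ to $P_H(x)$. Those with two or more vertices in $A$ contribute $O(tn^{m-1})$. By the AM--GM inequality, the others contribute at most
\[
\frac1{k-1}\sum_{w\notin A}x_w^{k-1}\sum_{u\in A}x_u\deg(uw).
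\]

Call an $m$-set $G$ disjoint from $A$ \emph{bad} if $G+u\in K$ for three vertices $u\in A$. The join of $m+1$ three-point sets does not embed in $S^{2m}$ \cite{vK}. By a theorem of Erd\H os \cite{Er}, an $m$-uniform hypergraph with no complete $m$-partite subhypergraph having parts of size $3$ has $o(n^m)$ edges. So there are $o(n^m)$ bad sets. (These two results are combined similarly in \cite{Gu}.) Let $w$ lie in $g(w)\le n^{m-1}$ bad sets. Lemma \ref{lem:count}(b), applied to $\lk(uw)$, gives
\[
\sum_{u\in A}x_u\deg(uw)\le(x_1+x_2)D_k+O_t\bigl(g(w)+n^{m-2}\bigr).
\]
Moreover, $\sum g(w)x_w^{k-1}\le(\sum g(w)^k)^{1/k}=o(n^{m-1+1/k})$. Therefore
\[
P_H(x)\le\frac{D_kn^{1/k}}{k-1}\Bigl[(x_1+x_2)(1-x_1^k-x_2^k-x_3^k)^{(k-1)/k}+O(t^{-1/k})+o(1)\Bigr].
\]
The first term in brackets is maximized only at $x_1^k=x_2^k=1/(2k)$, $x_3=0$. Letting $n\to\infty$ and then $t\to\infty$ gives $\lambda(H)\le(2+o(1))D_k(n/(2k-2))^{1/k}$.

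Each end of $C_k(n,d)$ lies in $(1+o(1))nD_k/(k-1)$ edges that avoid the other end. Giving the ends weight $(2k)^{-1/k}$ and the other vertices equal weights proves the matching lower bound.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:two}
\lambda(H)\ge\lambda(C_k(n,d))\quad\Longrightarrow\quad x_1^k,\,x_2^k\to\frac1{2k}\ \text{ and }\ x_3\to0.
\end{equation}

\section{Proof of Theorem \ref{thm:main}(b)}

Let $d=2m+1\ge5$. We first study the spheres that will appear as links of the two dominant vertices. Let $V$ be a set of size $N$, and let $\Lambda$ be a sphere of rank $2m$ whose vertices lie in $V$. Put
\[
C=C(N,2m),\qquad D=U(N-1,2m-1),\qquad \df=\df(\Lambda)=U(N,2m)-\varphi_{2m}(\Lambda).
\]
Then $\deg(v)\le D$ and $\sum_{v\in V}(D-\deg(v))=2m\df$. For $A\subseteq V$, let $\rho_\Lambda(A)=\sum_F(|F\cap A|-1)_+$, where $F$ ranges over the facets. The next lemma says that an arc of $C$ maximizes $\rho$. It is essential that the error is much smaller than $\df$.

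\begin{lemma}\label{lem:arc}
Let $A'$ be an arc of $\Z_N$ with $|A'|=|A|\ge1$. Suppose that $\df=0$, or that $N$ is large and $|A|\le N/2$. Then $\rho_\Lambda(A)\le\rho_C(A')+O(\df/N)$.
\end{lemma}

\begin{proof}
We begin with a weak form of Green's restriction theorem \cite{Gr}. If $J$ is a homogeneous ideal in $c$ variables and $\ell$ is a generic linear form, then
\begin{equation}\label{eq:green}
\dim J_{j-1}\le\dim(J:\ell)_{j-1}\le(j/c)\dim J_j .
\end{equation}
Indeed, for each variable $t$, at least $\dim(J:t)_{j-1}$ initial monomials of $J_j$ are divisible by $t$. Each monomial is divisible by at most $j$ variables. So some variable satisfies the bound, and hence so does a generic form.

Put $\varepsilon=\df/N$, and let $I$ be the face ideal of $\Lambda$ in the variables $V$. The differences $h_i(C)-h_i(\Lambda)$ are nonnegative and sum to $\df$, so $\dim I_m=O(\df)$. By \eqref{eq:green}, there are $O(\varepsilon)$ nonfaces of size less than $m$. Let $\mu(X)$ count the $m$-element nonfaces inside $X$, and let $\mu_v$ count those containing $v$. The symmetry of the $h$-vectors of $\Lambda$ and its links gives
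\begin{equation}\label{eq:mu}
\df=\mu(V)+O(\varepsilon),\qquad\sum_{v\in A}\deg(v)=|A|D-2\sum_{v\in A}\mu_v+O(\varepsilon).
\end{equation}
With $W=V\setminus A$, we also have
\begin{equation}\label{eq:rho}
\rho_\Lambda(A)=\varphi_{2m}(\Lambda[W])-\varphi_{2m}(\Lambda)+\sum_{v\in A}\deg(v).
\end{equation}
We may assume that $A$ contains a vertex $u$ of $\Lambda$. We may also assume that $|W|\ge2m$, since otherwise $\df=0$ and the two values of $\rho$ agree.

Let $b_i$ be the Hilbert function of $\Bbbk[\Lambda[W]]$ modulo $2m$ generic linear forms, and let $\bar b_i=\binom{|W|-2m+i-1}i$. Clearly $b_i\le\bar b_i$. By \eqref{eq:green}, each of the $2m$ forms reduces the dimension of the degree $m$ part of the ideal by a fraction $O(1/N)$. Thus $b_m\le\bar b_m-\mu(W)+O(\varepsilon)$. For $i>m$,
\[
b_i\le h_i(\Lambda-u)=h_i(\Lambda)-h_{i-1}(\lk u)=h_{2m-i}(\Lambda)-h_{2m-i}(\lk u).
\]
The right side vanishes for $C$. For $\Lambda$ it is therefore $\mu_u+O(\varepsilon)$ when $i=m+1$, and $O(\varepsilon)$ when $i>m+1$. Summing over $i$ gives
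\[
\varphi_{2m}(\Lambda[W])\le\binom{|W|-m}m-\mu(W)+\mu_u+O(\varepsilon).
\]
The binomial coefficient counts the facets of $C$ that avoid $A'$. Substitute this and \eqref{eq:mu} into \eqref{eq:rho}. The lemma follows because $\mu(V)-\mu(W)+\mu_u\le2\sum_{v\in A}\mu_v$.
\end{proof}

Given a vector $x$ on $V$, let $\tilde x$ be the vector on $\Z_N$ that has the same entries, placed in decreasing order at $0,1,-1,2,-2,\dots$. We call this the \emph{pendulum order}. Let $A_s$ be the set of the $s$ heaviest vertices, which in $C$ is an arc. Define
\[
M(A,B)=\sum_{u\in A,\ v\in B,\ u\ne v}\deg(uv),\qquad E(s,t)=M_\Lambda(A_s,A_t)-M_C(A_s,A_t).
\]
If $y=\sum_s\tau_s\mathbf 1_{A_s}$, then the quadratic terms of $P_\Lambda(\mathbf 1+y)$ and $P_C(\mathbf 1+\tilde y)$ differ by $\frac12\sum_{s,t}E(s,t)\tau_s\tau_t$. We record two identities:
\begin{equation}\label{eq:E}
E(s,s+1)=\frac{E(s,s)+E(s+1,s+1)}2,\qquad \frac{M(A,A)}2=\rho(A)+\sum_{F:\,F\cap A\neq\emptyset}\binom{|F\cap A|-1}2 .
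\end{equation}

From now on $N=n-1$ and $a=n^{1/d}$. Fix a vertex $o\in V$, with $o=0$ in $C$, and a number $\theta$ of order $a$. For $x\ge0$ with $x_o=\theta$, set
\[
\Phi_\Lambda(x)=P_\Lambda(x)-\frac Dd\sum_{v\ne o}x_v^d,\qquad\Psi(\Lambda)=\max_x\Phi_\Lambda(x).
\]
In the variables $x_v^{2m}$, the polynomial $P_\Lambda$ is concave and each $x_v^d$ is strictly convex. So the maximizer $z$ is unique. Subtracting from each $x_v^d$ its tangent at $z_v$ gives
\begin{equation}\label{eq:concave}
\Psi(\Lambda)-\Phi_\Lambda(x)\ge D\sum_{v\ne o}\int_{z_v}^{x_v}t^{2m-1}(t-z_v)\,dt .
\end{equation}
Each positive entry with $v\neq o$ satisfies
\begin{equation}\label{eq:crit}
Dz_v^{2m}=\sum_{F\ni v}z^{F-v}.
\end{equation}
Let $x^*$ be the maximizer for $C$. It is positive: every vertex shares a facet with $o$, and raising the zero entries of that facet slightly would increase $\Phi_C$. Equation \eqref{eq:crit} at the smallest entry then gives $x^*\ge1$. All norms below are Euclidean.

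\begin{lemma}\label{lem:even}
Let $x$ maximize $\Phi_\Lambda$. Then $\max_{v\ne o}x_v=O(\theta^{1/2m})$ and $\sum_v(x_v-1)_+=O(\theta^{1+1/2m})$. Moreover, there is a constant $\kappa\in(0,1/2)$ such that
\[
\Psi(\Lambda)+2\kappa\df+\kappa D\|\tilde x-x^*\|^2\le\Psi(C)+O(\theta^3n^{m-2}).
\]
\end{lemma}

\begin{proof}
Let $c=\max(1,\max_{v\ne o}x_v)$. Equation \eqref{eq:crit} at the largest entry gives $c^2\le\theta$. Put $t_v=(x_v^{2m-1}-1)_+$ for $v\ne o$, put $t_o=0$, and let $T=\sum t_v$. Sum \eqref{eq:crit} over the vertices $v\ne o$ with $x_v>1$. For facets avoiding $o$, use $x^{F-v}\le1+\frac1{2m-1}\sum_{u\in F-v}t_u$. For facets containing $o$, use $x^{F-v}\le\theta c(1+t_{(2)}(F-o))$ and Lemma \ref{lem:count}(c) in $\lk o$. This gives
\[
\frac{2m}{2m-1}T\le\sum_{v\ne o}(x_v^{2m}-1)_+\le T+O\bigl(\theta c(1+T/n)\bigr).
\]
Hence $T=O(\theta c)=o(n)$. Any three vertices lie in $O(n^{m-2})$ facets, so \eqref{eq:crit} now gives $c^{2m}\le c^{2m-1}+O(\theta(1+T/n))$. This proves the first two assertions.

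Let $x^+=\max(x,1)=\mathbf 1+y$ and $x^-=\min(x,1)$, and put $Y=\sum y_v=O(\theta c)$. We compare $P_\Lambda(\mathbf 1+y)=\sum_G\deg(G)y^G$ with $P_C(\mathbf 1+\tilde y)$ degree by degree. The constant terms differ by $-\df$, and the linear term of $\Lambda$ is at most that of $C$.

For the quadratic terms we claim that $E(s,t)\le O(stn^{m-2}+\df/n)$.
\begin{itemize}
\item Let $t\ge s+2$. Every facet of $C$ containing $i$ contains $i-1$ or $i+1$, so $M_C(A_s,A_t)\ge sD$. Lemma \ref{lem:count}(c) in $\lk u$ gives $M_\Lambda(\{u\},A_t)\le D+O(tn^{m-2})$.
\item Let $t=s\le N/2$. The last sum in \eqref{eq:E} is $O(s^2n^{m-2})$, again by Lemma \ref{lem:count}(c) in links. Now apply Lemma \ref{lem:arc}.
\item For $t=s>N/2$ the claim is trivial, and for $t=s+1$ it follows from \eqref{eq:E}.
\end{itemize}
Write $y=\sum\tau_s\mathbf 1_{A_s}$, so that $\tau_s\ge0$ and $\sum s\tau_s=Y$. The quadratic terms thus differ by at most $O(Y^2n^{m-2})+o(\df)$.

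Suppose $G\subseteq F$ and $|G|\ge3$, and let $u$ be the heaviest vertex of $G$. Then $y^G\le y_uc^{2m-2}y_{(2)}(F\setminus\{u,o\})$. By Lemma \ref{lem:count}(c) in $\lk u$, these terms total $O(Y^2c^{2m-2}n^{m-2})=O(\theta^3n^{m-2})$. Using \eqref{eq:concave} for $C$, we obtain
\begin{equation}\label{eq:plus}
\Phi_\Lambda(x^+)\le\Psi(C)-\frac D2\|\tilde x^+-x^*\|^2-(1-o(1))\df+O(\theta^3n^{m-2}).
\end{equation}

Finally, $x^F\le(x^+)^F+(x^-)^F-1$. Put $\psi(t)=\int_t^1s^{2m-1}(1-s)\,ds$, which is at least a positive constant times $(1-t)^2$ on $[0,1]$. Applying AM--GM to $(x^-)^F$ gives
\[
\Phi_\Lambda(x)-\Phi_\Lambda(x^+)\le\sum_v\Bigl[-D\psi(x_v^-)+(D-\deg(v))\frac{1-(x^-_v)^{2m}}{2m}\Bigr].
\]
By compactness, $1-t^{2m}-m\psi(t)\le1-\kappa_0$ on $[0,1]$ for some $\kappa_0>0$. So the right side is at most $(1-\kappa_0)\df-\frac D2\sum\psi(x_v^-)$. Adding \eqref{eq:plus} completes the proof.
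\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose that $\lambda=\lambda(\Delta)>\lambda(C(n,d))$. Take a Perron vector with $x_1\ge x_2\ge\cdots$, scaled so that $x_1+x_2=\lambda/D$. By Theorem \ref{thm:emb} and \eqref{eq:two}, both $x_1$ and $x_2$ have order $a$, and $x_3=o(a)$. Put $\theta=x_1x_2/(x_1+x_2)$. For $i=1,2$, let $\Lambda_i=\lk(i)$, with the other of these two vertices playing the role of $o$ and carrying weight $\theta$. Let $\delta=\df(\Lambda_1)+\df(\Lambda_2)$.

Call a facet \emph{stray} if it avoids $1$ and $2$, and let $Q$ be the total weight $\sum x^F$ of the stray facets. Since $U(n,d)=2U(n-1,d-1)-U(n-2,d-2)$, inclusion--exclusion and Lemma \ref{lem:count}(a) show that there are at most $\delta$ stray facets. Our choices give
\[
0=P_\Delta(x)-\frac\lambda d\sum_v x_v^d=x_1\Phi_{\Lambda_1}(x)+x_2\Phi_{\Lambda_2}(x)+Q-\frac\lambda d(x_1^d+x_2^d).
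\]
Let $z$ be the vector on $C(n,d)$ with $x_1,x_2$ at the ends and $x^*$ in between. The same calculation for $z$ shows that
\begin{equation}\label{eq:Z}
0>Z:=P_{C(n,d)}(z)-\frac\lambda d\sum_v z_v^d=\sum_{i=1}^2x_i\bigl(\Psi(C)-\Phi_{\Lambda_i}(x)\bigr)-Q\ge2\kappa x_2\delta-Q-O(a^4n^{m-2}).
\end{equation}

To bound $Q$, let $T$ be a large constant, let $S=\{v\ge3:x_v>T\}$, and put $\sigma=\sum_{v\in S}x_v^{2m}$. Lemma \ref{lem:count}(c) gives $Q\le x_3(T^{2m}\delta+O(n^{m-1}\sigma))$. So \eqref{eq:Z} implies
\begin{equation}\label{eq:delta}
\delta=o(n^{m-1}\sigma)+O(a^3n^{m-2}).
\end{equation}
Now consider the equation $\lambda\sigma=\sum_{v\in S}\sum_{F\ni v}x^{F-v}$, in which $\lambda$ has order $an^{m-1}$.
\begin{itemize}
\item If $F$ contains exactly one of $1,2$, then $x^{F-v}=O(a)\bigl(T^{2m-1}+\sum_{u\in F\cap S}x_u^{2m-1}\bigr)$. These terms total $O(\lambda\sigma/T)$, which is at most $\lambda\sigma/2$ for large $T$. Fix such a $T$.
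\item Facets containing $1$, $2$ and exactly one vertex of $S$ contribute $O(a^2n^{m-1})$. There are $O(|S|n^{m-2})$ facets containing $1$, $2$ and more vertices of $S$. Each contributes $O(a^{2m})$, so their total is $o(\lambda\sigma)$.
\item Stray facets with one vertex in $S$ contribute $O(\delta)$. Those with more contribute $O(x_3n^{m-1}\sigma)=o(\lambda\sigma)$, by Lemma \ref{lem:count}(c).
\end{itemize}
Together with \eqref{eq:delta}, this gives $\sigma=O(a)$. In particular, $x_3=O(a^{1/2m})$.

A stray facet with at most three vertices in $S$ has weight $O(a^{3/2m})=o(a)$. For the other stray facets, sum over their two heaviest vertices $u,v\in S$, and apply Lemma \ref{lem:count}(c) in $\lk(uv)$. Their total weight is $O(\sigma^2\cdot x_3n^{m-2}\sigma)$. Hence
\begin{equation}\label{eq:Q}
Q\le o(a)\delta+O(a^4n^{m-2}).
\end{equation}
So $Z\ge-O(a^4n^{m-2})$. Since $\sum z_v^d\ge x_1^d$, which has order $n$, we conclude that
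\[
\lambda(C(n,d))\ge\lambda-O(a^4n^{m-3})=\bigl(1-O(a^3/n^2)\bigr)\lambda.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(c)}

Now $m=2$, $D=2(N-3)$, and $\theta$ has order $n^{1/5}$. Spheres of rank $4$ are closed $3$-manifolds. If such a sphere uses all of $V$, then $\df$ is its number of missing edges. We remove the error term from Lemma \ref{lem:even}.

\begin{lemma}\label{lem:exact}
If $m=2$ and $n$ is large enough, then $\Psi(\Lambda)+\kappa\df(\Lambda)\le\Psi(C)$ for every $\Lambda$.
\end{lemma}

We will use Supnick's inequality \cite{Su}: for $y\ge0$, the sum of $y_uy_v$ over the edges of a Hamilton cycle is largest when the cycle is in pendulum order.

We start by describing $x^*$. By uniqueness, $x_j^*=x_{-j}^*$; call this value $w_j$. Put $h=\lfloor N/2\rfloor$, $\beta=w_h$ and $\eta_j=w_j-w_{j+1}$.

\begin{claim}\label{cl:decay}
For $1\le j<h$ we have $\eta_j>0$ and
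\[
1.99(w_j^4-w_{j+1}^4)-0.15\eta_j\le\eta_{j-1}=O(w_j^3\eta_j).
\]
\end{claim}

\begin{proof}
Let $S=\sum_{i\in\Z_N}w_iw_{i+1}$. By Lemma \ref{lem:even}, $S\sim N$. Equation \eqref{eq:crit} says that $Dw_j^4$ equals $S(w_{j-1}+w_{j+1})$ minus a fixed cubic form in $w_{j-2},\dots,w_{j+2}$. Let $\bar\eta_j=\max_{j\le i<h}|\eta_i|$ and $\bar\eta_{-1}=\bar\eta_0$. Subtracting consecutive equations gives
\[
\eta_{j-1}=c_j\eta_j-\eta_{j+1}+O(\theta^2/n)\bar\eta_{j-2},\qquad c_j=\frac DS(w_j+w_{j+1})(w_j^2+w_{j+1}^2).
\]
Here $7.99\le c_j=O(\theta^{3/4})$ and $\eta_h\in\{0,-\eta_{h-1}\}$. Since $\theta^3=o(n)$, induction on $j$ gives $\bar\eta_{j-1}\le\theta\bar\eta_j$. Hence $\eta_{h-1}\ne0$. Since $\theta^4=o(n)$, the error term is also $o(\bar\eta_j)$. Downward induction from $j=h-1$ now gives $c_j-0.15\le\eta_{j-1}/\eta_j\le c_j+2$. All the $\eta_j$ therefore have the sign of $\eta_0$, which is positive.
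\end{proof}

We have $w_{j+1}\ge1$, and $(w+1)(w^2+1)\ge3.5w^2$ for $w\ge1$. So Claim \ref{cl:decay} implies
\begin{equation}\label{eq:decay}
\eta_{j-1}\ge7.8\eta_j+11.9\eta_j^2+7.9\eta_j^3+1.9\eta_j^4,\qquad\eta_{j-1}\ge6.8w_j^2\eta_j,\qquad w_j-\beta\le1.15\eta_j .
\end{equation}
Also $w_{j+1}-\beta\le(w_j-\beta)/7.8$, $\beta=1+o(1)$, $w_1=O(\theta^{1/4})$ and $w_2=O(\theta^{1/16})$.

Let $1\le j\le(N-4)/2$. The facets of $C$ that avoid $\{i:|i|<j\}$ form a ball. Its boundary $\Sigma_j$ is the triangulation $K_2+P$, where $K_2=\{j,-j\}$ and $P$ is the path $j+1,\dots,-j-1$. A \emph{twist at $j$} interchanges $j$ and $-j$ in these facets. Let $C'$ be a \emph{twisted sphere}, that is, the result of any set of twists. The map $i\mapsto-i$ is an automorphism of $C'$, and $P_{C'}=P_C$ on symmetric vectors. So $x^*$ maximizes $\Phi_{C'}$, and $\Psi(C')=\Psi(C)$.

To prove Lemma \ref{lem:exact}, choose $\Lambda$ to maximize $\Psi(\Lambda)+\kappa\df(\Lambda)$, and let $x$ maximize $\Phi_\Lambda$. Put $\xi=\tilde x-x^*$. Its norm is unchanged if entries of $\tilde x$ at $i$ and $-i$ are exchanged. Lemma \ref{lem:even} gives $\df+n\nx^2=O(\theta^3)$. In particular, $\Lambda$ uses all of $V$. We prove the following statement by induction on $p$.
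\begin{quote}
$(H_p)$ The vertices can be labelled by $\Z_N$, with $o=0$, so that $\Lambda$ and some twisted sphere have the same facets meeting $\{i:|i|<p\}$, and so that $x_i\ge x_j$ whenever $|i|\le p$ and $|i|<|j|$. If $p\ge1$, then also $\df+n\nx^2=O(\eta_{p-1}\eta_p)$, with a constant independent of $p$.
\end{quote}
We have just checked $(H_0)$. Assume $(H_p)$, let $R=\{i:|i|>p\}$, and put $r=|R|\ge3$. Write $v_i=p+i$ for $1\le i\le r$. Note that $\df=O(n^{3/5})$. If $r\le n/2$, then $\eta_{p-1}$ is exponentially small, so $\df=0$.

\begin{claim}\label{cl:structure}
Let $p\ge1$. The facets that contain $p$ or $-p$ and avoid $\{i:|i|<p\}$ are $\{p,-p,v_1,v_r\}$ and the cones from $p$ and $-p$ over two triangulations of the polygon $v_1\cdots v_r$. These triangulations have no common diagonal.
\end{claim}

\begin{proof}
The facets avoiding $\{i:|i|<p\}$ have boundary $\Sigma_p$ modulo $2$. So those containing $p$ form a cone over a triangulation of the polygon $(-p)v_1\cdots v_r$, and similarly for $-p$.

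Suppose that both $\{p,v_i,v_j\}$ and $\{-p,v_i,v_j\}$ are faces, where $j\ge i+2$ and $(i,j)\ne(1,r)$. They form a disc whose boundary cuts $\Sigma_p$ into two discs. By Alexander duality, the three discs cut $\Lambda$ into three regions, each bounded by two of them. The region bounded by $\Sigma_p$ contains no edge joining nonconsecutive vertices of $R$. So no $v_l$ with $i<l<j$ is adjacent to any $v_{l'}$ with $l'<i$ or $l'>j$. This gives $\df\ge r-3\ge1$, a contradiction.

Among the facets under consideration, the link of the edge $\{p,-p\}$ is a path from $v_1$ to $v_r$. By the previous paragraph, it is either the edge $v_1v_r$ or the path $v_1\cdots v_r$. In the second case its join with $\{p,-p\}$ fills $\Sigma_p$. Then $\df\ge\binom{r-1}2$, again a contradiction.
\end{proof}

If $r\le4$, Claim \ref{cl:structure} shows that $\Lambda$ is a twisted sphere, and Lemma \ref{lem:exact} follows. So assume that $r\ge5$, and put $\eta=\eta_{p+1}=O(n^{1/20})$. If $\eta\le1$, then $p\geq1$ and $\eta_{p-1}=O(\eta)$, by Claim \ref{cl:decay}. In all cases we therefore have
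\begin{equation}\label{eq:xi}
\nx=O\bigl(n^{-1/5}\min(1,\eta)\bigr).
\end{equation}
Call a quantity \emph{negligible} if it is $o(\eta\eta_p+n\nx^2+\df)$, uniformly in $p$. By \eqref{eq:decay}, $\eta^2+\eta^5=O(\eta\eta_p)$.

Let $v,v'$ be the heaviest and second heaviest vertices of $R$. For $p\ge1$, the two triangulations in Claim \ref{cl:structure} form a $2$-sphere $L$, which splits $\Lambda$ into two homology balls. Replace the one containing $o$ by a cone over $L$, whose apex has weight $x_v$. The result is a sphere $\Lambda'$ with $r+1$ vertices and $\df$ missing edges. Let $x_{\max}\ge x_{\min}$ be the weights of $\pm p$, and let $\Pi$ be the triangulation coned from the heavier one. Then
\begin{equation}\label{eq:split}
P_\Lambda(x)=P_{\Lambda'}+(x_{\min}-x_v)P_L+(x_{\max}-x_{\min})P_\Pi+W,
\end{equation}
where $W$ is the weight of the facets with at least two vertices outside $R$. For $p=0$, take $L=\lk o$, and let $\Lambda'$ be $\Lambda$ with the weight of $o$ lowered to $x_v$. Then \eqref{eq:split} holds with $x_{\max}=x_{\min}=\theta$ and $W=0$.

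We compare $\Lambda$ with the twisted sphere $C'$ from $(H_p)$, which we may take to have no twists beyond $p$. In $C'$ we keep the weights outside $R$, and put the weights of $R$ in pendulum order, starting with $x_v$ and $x_{v'}$ at the ends of the path. The end that receives $x_v$ is chosen in Claim \ref{cl:low}. We then choose the twist at $p$ so that $\Pi$ becomes the fan from that end. Identity \eqref{eq:split} also holds for $C'$, where $\Lambda'$ becomes $C(r+1,4)$ in pendulum order. Let $\partial P_{\Lambda'}$, $\partial P_L$, $\partial P_\Pi$ and $\partial W$ denote the value for $\Lambda$ minus the value for $C'$.

\begin{claim}\label{cl:inner}
Up to a negligible term, $\partial P_{\Lambda'}\le-\df+0.6n\nx^2+0.38\eta\eta_p$.
\end{claim}

\begin{proof}
Put $\nu=r+1$. In this proof, number the vertices of $\Lambda'$ by decreasing weight. Write $x=\beta\mathbf 1+y^*+\zeta$, where
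\[
\beta\mathbf 1+y^*=(w_{p+1},w_{p+1},w_{p+1},w_{p+2},w_{p+2},w_{p+3},w_{p+3},\dots).
\]
The vector $\zeta$ consists of entries of $\xi$, with the first one repeated. The first three entries of $y^*$ are at most $1.15\eta$, and the others sum to at most $0.34\eta$.

Expand both polynomials about $\beta\mathbf 1$. The constant terms differ by at most $-\df$. Each missing edge at a vertex lowers its degree by $2$, and $y^*+\zeta\ge-\nx$. So the linear terms differ by at most $o(\df)$. The remaining coefficients carry factors $\beta^j=1+o(1)$, which we suppress.

\emph{Terms of degree three and four.} Each triangle lies in two facets, and $A_3$ is a face of $C(\nu,4)$. The terms with no factor from $\zeta$ therefore differ by at most $3.2\eta^3+0.8\eta^4$.

The cubic terms with one such factor differ by $X_1=\sum_i\zeta_i(g_i-g_i^C)$. Here $g_i=2\sum y_j^*y_l^*=O(\eta^2)$, summed over the edges $jl$ of $\lk i$, and $g_i^C$ is its analogue in $C(\nu,4)$. Thus $X_1=O(\eta^2\sqrt\nu\nx)$.

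The quartic terms with one factor from $\zeta$ total $O(\eta^3\nx)$. Vertex links have $O(n)$ edges and edge links are cycles, so the terms with two such factors total $O((\eta\sqrt n+\eta^2)\nx^2)$. Those with more total $O((1+\eta)n\nx^3)$. All three amounts are negligible by \eqref{eq:xi}.

\emph{Quadratic terms.} Let $\tau_s=x_s-x_{s+1}$ for $1\le s<\nu$, and let $\tau_0=\tau_\nu=0$. Then $\tau_s=\tau_s^*+O(\nx)$, where $\tau^*_{2i+1}=\eta_{p+i}$ for $i\ge1$ and the other $\tau_s^*$ vanish. Subtracting the least entry from $y^*+\zeta$ changes the difference of the quadratic terms by $O((1+\eta)\nx\df)$, which is negligible. By \eqref{eq:E}, it remains to bound
\begin{equation}\label{eq:quad}
\frac12\sum_sE(s,s)\tau_s(\tau_{s-1}+\tau_s+\tau_{s+1})+\sum_{t\ge s+2}E(s,t)\tau_s\tau_t .
\end{equation}

In $C(\nu,4)$, a pair at cyclic distance $1$ has degree $\nu-2$, a pair at distance $2$ has degree $3$, and all other pairs have degree $4$. In $\Lambda'$, each edge has degree at least $3$, and each missing edge at $u$ lowers $M(\{u\},A_\nu)$ by $6$. Passing to the complement of $A_t$ gives
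\begin{equation}\label{eq:far}
E(s,t)\le s(\nu-t)\quad(t\ge s+2),\qquad E(s,s)\le s(\nu-s)+2\nu .
\end{equation}
In a planar graph with at most $\nu-1$ vertices, any $j\ge3$ degrees sum to at most $2(3j-6)+2(\nu-1)-4$. Apply this to the link of each $u\in A_s$, with $j=t-1$. The corresponding sum in $C(\nu,4)$ is at least $2\nu+4t-18$. Hence
\begin{equation}\label{eq:near}
E(s,t)\le s(2t-6)\qquad(t\ge s+2),
\end{equation}
the case $t=3$ being immediate.

Put $s_0=\lfloor n^{1/10}\rfloor$. The last sum in \eqref{eq:E} is at most $2\binom s3$ for $A=A_s$. In $C(\nu,4)$ it is at least $2$ when $s\ge3$. So Lemma \ref{lem:arc} gives
\begin{equation}\label{eq:diag}
E(s,s)\le4\Bigl(\binom s3-1\Bigr)_++O(\df/n)\qquad(s\le s_0).
\end{equation}
Applied to complements, the same bound gives $E(s,s)\le O(s_0^3+\df)$ for $s\ge\nu-s_0$. The entries of $y^*$ after position $\sqrt{s_0}$ sum to less than $\eta n^{-10}$, and their effect below is negligible. We split \eqref{eq:quad} into three parts.

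(i) Take the diagonal terms with $s\le s_0$ and the other terms with $t\le s_0$. Use \eqref{eq:near} and \eqref{eq:diag}, and then replace $\tau$ by $\tau^*$. The error is $O(s_0^2\eta\nx+s_0^4\nx^2)+o(\df)$, which is negligible. With $q=1/7.8$, what remains is at most
\[
\eta^2\Biggl[\sum_{i\ge1}2\Bigl(\binom{2i+3}3-1\Bigr)q^{2i}+\sum_{0\le i<j}4j(2i+3)q^{i+j}\Biggr]<(0.32+2.14)\eta^2<2.5\eta^2 .
\]

(ii) Take the remaining diagonal terms and the other terms with $s\ge s_0$. The diagonal terms with $s\ge\nu-s_0$ are negligible. By \eqref{eq:far}, the rest total at most $\frac12+o(1)$ times
\[
\sum_{s,t\ge s_0}\min(s,t)(\nu-\max(s,t))\tau_s\tau_t\le(1+o(1))\sum_{\sqrt{s_0}<i<j}(x_i-x_j)^2\le(1+o(1))\,n\sum_{i>\sqrt{s_0}}(x_i-\beta)^2 .
\]
So this part is at most $0.5n\nx^2$, up to a negligible term.

(iii) Take the terms with $s<s_0<t$. Here $E(s,t)\le2s\min(t,\nu-t)$. Moreover,
\[
\sum_{t>s_0}\min(t,\nu-t)\tau_t=O\Bigl(\sum_{i>\sqrt{s_0}}|x_i-\beta|\Bigr)=O(\sqrt\nu\nx+\eta n^{-10}).
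\]
Up to a negligible term, this part is thus at most $X_2=\sum_{s<s_0<t}E(s,t)_+\tau_s^*\tau_t$, and $X_2=O(\eta\sqrt\nu\nx)$.

By \eqref{eq:decay}, $2.5\eta^2+3.2\eta^3+0.8\eta^4\le0.33\eta\eta_p$. It remains to absorb $X_1+X_2$ in $0.1n\nx^2+0.05\eta\eta_p$. We always have $X_1+X_2\le0.1n\nx^2+O(\eta^2+\eta^4)$, up to a negligible term. Since $\eta\eta_p\ge1.9\eta^5$, this suffices when $\eta$ exceeds a suitable constant. If $\nu\le\sqrt n$, then $X_1+X_2$ is negligible. So assume that $\eta$ is bounded and $\nu>\sqrt n$.

Fix a large odd integer $s_1$, and let $T=A_{s_1+2}$. In the rest of this proof, $O_1$ allows dependence on $s_1$. For odd $s$ with $3\le s\le s_1$, Claim \ref{cl:decay} gives $\eta^2=O_1(\tau_s\tau_{s+2})$. Suppose that one of these $E(s,s+2)$ is less than a sufficiently negative constant. In (i) we replaced its term by a nonnegative bound. Keeping the true term cancels the $O(\eta^2+\eta^4)$ above, and we are done. So we may assume that $M(A_s,A_{s+2})\ge2s\nu-O_1(1)$ for all these $s$. By the planar bound,
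\begin{equation}\label{eq:rows}
M(\{u\},A_{s+2})=2\nu+O_1(1)\qquad(u\in A_s).
\end{equation}

It follows that, for $u\in A_{s_1}$, the link of $u$ has $\nu-O_1(1)$ vertices, and all but $O_1(1)$ of its triangles have exactly one vertex in $T$. So for all but $O_1(1)$ vertices $i$, the cycle $\lk(ui)$ alternates between $T$ and its complement, and hence $\deg(ui)\ge4$. Passing to complements as in \eqref{eq:far} now gives $E(s,t)\le O_1(1)$ for $s\le s_1$ and $t>s_0$. These terms of $X_2$ are negligible.

For $i\notin T$, let $G_i$ be the graph induced on $T$ by $\lk i$. Since vertex links contain no $K_{3,3}$, all but $O_1(1)$ of these graphs have maximum degree at most $2$. No cycle lies in three of them. Otherwise the three cones over that cycle would cut $\Lambda'$ into three regions, and one apex would be nonadjacent to $\nu/3-O_1(1)$ vertices, contrary to $\df=o(\nu)$.

By \eqref{eq:rows}, for all but $O_1(1)$ vertices $i$, the graph $G_i$ is therefore a forest in which every $u\in A_s$ has exactly two neighbours, both in $A_{s+2}$. The number of edges leaving $A_s$ is then positive and even. For $s<s_1$ it cannot be $4$, since $G_i[A_{s+2}]$ would be $2$-regular. Hence $G_i[A_{s_1}]$ has two edges inside $A_3$, two edges between each two consecutive sets among $A_3,A_5\setminus A_3,A_7\setminus A_5,\dots$, and no other edges. The same is true in $C(\nu,4)$. As $y^*$ is constant on these sets, the pairs inside $A_{s_1}$ contribute equally to $g_i$ and $g_i^C$. Their total contribution to $X_1$ is $O_1(\eta^2\nx)$, which is negligible.

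The remaining parts of $X_1$ and $X_2$ involve entries of $y^*$ or $\tau^*$ beyond position $s_1$. By geometric decay they total at most $\varepsilon\eta\sqrt n\nx$, up to a negligible term, where $\varepsilon\to0$ as $s_1\to\infty$. This proves the claim.
\end{proof}

\begin{claim}\label{cl:planar}
We have $\partial P_L\le0.35\eta$. Moreover, $\partial P_L\le-0.45\eta$ unless each of $v,v'$ is adjacent in $L$ to every other vertex of $R$.
\end{claim}

\begin{proof}
Let $z_3\ge z_4\ge\cdots$ be the weights on $R\setminus\{v,v'\}$. Let $b$ be the least of them, and put $y_i=z_i-b$. Let $e$ be the number of nonadjacent pairs between $\{v,v'\}$ and the rest of $R$. Let $e'=0$ if $v$ and $v'$ are adjacent, and $e'=1$ otherwise. Since $L$ has at most $2r-4$ triangles, at most $e$ of them avoid both $v$ and $v'$. Each such triangle has weight at most $z_3^2z_5$.

The other triangles have total weight $x_vZ_v+x_{v'}Z_{v'}$. Here $Z_v$ is the sum of the edge products along the cycle $\lk_Lv$, with $v'$ given weight $\theta'=x_vx_{v'}/(x_v+x_{v'})$, and $Z_{v'}$ is defined symmetrically. Expand $Z_v$ about the constant weight $b$. Compared with $C'$, the constant and linear terms lose at least $b^2$ for each missing vertex other than $v'$. They lose $b(2\theta'-b)\ge b(x_{v'}-b)$ if $v'$ is missing.

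In the quadratic term, raise $\theta'$ to $z_3$ if it is smaller. If the cycle contains all of $R-v$, Supnick's inequality bounds the gain over $C'$ by $2y_3(z_3-\theta')_+$. Otherwise, delete the lightest edge of the cycle and extend the resulting path to a Hamilton cycle. The deleted term, multiplied by $x_v$, is $o(\eta(e+e'))$. Indeed:
\begin{itemize}
\item if $r\le n/2$, then $\eta=o(1)$ and the term is $O(\eta^2)$;
\item if the cycle has length at least $n/4$, then some edge avoids the $n/10$ heaviest vertices, and \eqref{eq:xi} applies;
\item in the remaining case $e\ge n/5$, while the term is $O((1+\eta)\eta^2)$.
\end{itemize}
The same estimates hold for $Z_{v'}$. Since $(x_v+x_{v'})(z_3-\theta')\le z_3^2$, we obtain
\[
\partial P_L\le2z_3^2y_3-e(x_{v'}b^2-z_3^2z_5)-2e'x_{v'}b(x_{v'}-b)+o(\eta(e+e')).
\]
By \eqref{eq:decay} and \eqref{eq:xi}, we have $z_3^2y_3\le0.17\eta$ and
\[
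x_{v'}b^2-z_3^2z_5\ge b^2(x_{v'}-z_3)-z_3^2(y_3+y_5)\ge0.8\eta .
\]
The coefficient of $e'$ is at most $-1.9\eta$. The claim follows.
\end{proof}

\begin{claim}\label{cl:low}
Let $p\ge1$. For a suitable choice of the end receiving $x_v$, we have $\partial W\le0$, and $\partial W\le-\theta\eta\eta_p/4$ unless $\{v_1,v_r\}=\{v,v'\}$. The term $(x_{\max}-x_{\min})\partial P_\Pi$ is at most a negligible amount.
\end{claim}

\begin{proof}
Up to a term that does not depend on the weights in $R$,
\[
W=\Omega\sum_{i<r}x_{v_i}x_{v_{i+1}}+x_p(\Omega-\omega_+)x_{v_1}+x_{-p}(\Omega-\omega_-)x_{v_r}+x_px_{-p}x_{v_1}x_{v_r}.
\]
Here $\Omega\ge\theta$ is the sum of $x_ix_j$ over the $2p$ pairs $ij$ outside $R$ that form facets with $v_1v_2$ and satisfy $|j|=|i|+1$. The number $\omega_\pm$ is the term of $\Omega$ whose pair contains $\pm p$.

Let $b=\min_Rx$ and $\alpha_\pm=(x_{\pm p}(\Omega-\omega_\pm)+bx_px_{-p})/\Omega$. We check that $\alpha'_\pm:=\alpha_\pm-\eta_p/3\ge x_v$. For $p=1$, we have $\Omega=\theta(x_1+x_{-1})$, so $\alpha_\pm\ge(\frac12-o(1))w_1$, while $x_v=o(w_1)$. For $p\ge2$, Claim \ref{cl:decay} gives
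\[
\alpha_\pm=x_{\pm p}+O(w_p^2\eta_{p-1}/\theta)=x_{\pm p}+O(w_p^5\eta_p/\theta)=w_p+o(\eta_p).
\]
Again up to a constant, we may now write
\[
W=\Omega\Bigl[\alpha'_+x_{v_1}+\sum_{i<r}x_{v_i}x_{v_{i+1}}+\alpha'_-x_{v_r}\Bigr]+\frac{\Omega\eta_p}3(x_{v_1}+x_{v_r})+x_px_{-p}(x_{v_1}-b)(x_{v_r}-b).
\]
Adding $\alpha'_+\alpha'_-$ to the bracket turns it into a sum over a Hamilton cycle. By Supnick's inequality, it is largest in pendulum order, with $x_v$ next to the larger of $\alpha'_\pm$. The other two terms are largest when the ends are $v$ and $v'$. If they are not, the middle term drops by at least $(1-o(1))\Omega\eta_p\eta/3$.

For the last assertion, expand $P_\Pi$ about $\beta\mathbf 1$, and put $Y=\sum_{i\in R}|x_i-\beta|=O(\eta+\sqrt n\nx)$. The constant terms agree. The $s$ heaviest vertices of $R$ have degree sum at most $r+O(s)$ in $\Pi$, and at least $r-2$ in the fan. The other vertices have degree sum at most $2(r-s)$ in the fan. So the excess of $\Pi$ on the $s$ heaviest vertices is at most $O(\min(s,r-s))$, and the linear terms differ by at most $O(Y)$. Since triangulated polygons are $2$-degenerate, the higher terms are $O((\eta+\eta^2)Y)$. Multiplying by $x_{\max}-x_{\min}\le2\nx$ gives a negligible amount.
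\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
By \eqref{eq:concave}, the value of $\Phi_{C'}$ at the rearranged weights is at most $\Psi(C)-(1-o(1))n\nx^2$. Also $x_{\min}-x_v\sim\eta_p$. The choice of $\Lambda$, identity \eqref{eq:split}, and Claims \ref{cl:inner} and \ref{cl:low} give
\[
0\le\Psi(\Lambda)+\kappa\df-\Psi(C)\le-0.4\df-0.3n\nx^2+0.4\eta\eta_p+(1+o(1))\eta_p\,\partial P_L+\partial W .
\]
By Claims \ref{cl:planar} and \ref{cl:low}, the right side is negative unless two conditions hold. First, $v$ and $v'$ are adjacent in $L$ to all other vertices of $R$. Second, when $p\ge1$, they are the ends $v_1,v_r$.

So $L=K_2+P_{r-2}$, with $K_2=\{v,v'\}$. For $p=0$ this supplies the required labelling. For $p\ge1$, the two triangulations in Claim \ref{cl:structure} are the fans from $v_1$ and $v_r$, in some order, just as in a twisted sphere. The displayed inequality also gives $\df+n\nx^2=O(\eta_p\eta_{p+1})$ with an absolute constant. This proves $(H_{p+1})$. The induction ends with $r\le4$, where $\Lambda$ is a twisted sphere.
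\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Suppose that $\lambda(\Delta)>\lambda(C(n,5))$, and return to the notation of the proof of part (b). By \eqref{eq:Z} and \eqref{eq:Q}, we have $\delta=O(a^3)$ and $Q=O(a^4)$. Hence $\Phi_{\Lambda_1}(x)$, $\Psi(\Lambda_1)$ and $\Psi(C)$ differ by $O(a^3)=o(n)$.

By \eqref{eq:concave}, each $x_v$ with $v\ge3$ exceeds the corresponding entry of the maximizer of $\Phi_{\Lambda_1}$ by at most $1$. By Lemma \ref{lem:even}, the pendulum arrangement of that maximizer is within $o(1)$ of $x^*$. So $x_3,x_4=O(a^{1/4})$ and $x_5=O(a^{1/16})$. Every stray facet therefore has weight $O(a^{11/16})$, and $Q\le o(a)\delta$.

Using Lemma \ref{lem:exact} in \eqref{eq:Z} now gives $0>Z\ge\kappa x_2\delta-o(a)\delta\ge0$, a contradiction.
\end{proof}

\end{document}
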